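\documentclass[onecolumn,conference,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\HX}{\mathfrak{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EA}{{\exists\forall}}
\newcommand{\AEx}{{\forall\exists}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Asg}{\mathrm{Asg}}
\newcommand{\Fnc}{\mathrm{Fnc}}
\newcommand{\Frc}{\mathrm{Frc}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\evl}{\mathsf{evl}}
\newcommand{\ap}{\mathsf{ap}}

\begin{document}

\title{\LARGE Good-for-Game QPTL: One Quantifier at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bellier, Benerecetti, Della Monica,
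and Mogavero that the \emph{alternating Hodges semantics} of behavioral
GFG-QPTL agrees with an infinite game of perfect information. The proof is an
induction that removes the innermost quantifier from the formula and the
corresponding move from the game. It uses no \emph{quantifier swaps} or
\emph{canonical forms}, and it treats sentences and open formulae together.
The \textsc{2ExpTime}-completeness of \emph{satisfiability} and \emph{model
checking}, the \emph{expressive equivalence} with QPTL, and the
\emph{succinctness} gap then follow by standard constructions on automata.
\end{abstract}

\section{Introduction}

A quantified sentence can be read as a \emph{game} in which Eloise supplies
the existential variables and Abelard the universal ones. In first-order logic,
her \emph{strategies} are just the \emph{Skolem functions}. This identification
fails for \emph{Quantified Propositional Temporal Logic}
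(QPTL)~\cite{Sis83,SVW87}, whose variables denote infinite sequences: a Skolem
function may inspect the future of its arguments, and a reactive program may
not~\cite{PR89}. The same difficulty has led to \emph{behavioral} restrictions
on the quantifiers of Strategy Logic~\cite{MMPV14,GBM18}.

There are two ways of imposing such a restriction on QPTL. De Giacomo and
Perelli~\cite{DP21} define truth by the existence of Skolem functions that
ignore the future, so that strategies are part of the definition. Bellier,
Benerecetti, Della Monica, and Mogavero~\cite{BBDM21} give instead a
\emph{compositional} semantics. Generalizing the teams of Hodges~\cite{Hod97},
they evaluate their logic, \emph{Good-for-Games QPTL} (GFG-QPTL), on sets of
sets of assignments. This approach has since been applied to first-order
logic~\cite{BBDM23} and to reasoning about plans~\cite{BBMP24}.

For the compositional semantics, the connection with strategies has to be
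proved. This is the main theorem of~\cite{BBDM21}: a behavioral formula holds
exactly when Eloise wins the \emph{quantification game}, in which the prefix is
played once at every time instant. The complexity and expressiveness results
rest on it. The original proof extracts Skolem functions from a strategy only
for prefixes with at most one alternation. It therefore bounds an arbitrary
prefix between two \emph{canonical forms}, which calls for a refinement
preorder with its monotonicity theory, an auxiliary evolution operator, and a
quantifier-swap argument with three mutually recursive sequences. Open formulae
need further composition results for canonical forms and a second, relativized,
preorder.

In this article we show that all of this can be omitted. Two facts suffice.
In the semantics, the \emph{innermost} quantifier amounts to choosing a
function and substituting it into the property being checked. In the game, the
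\emph{last} move of each round can be delegated to a function, with the same
effect on the winning condition. Induction on the prefix and one appeal to
determinacy, which the original proof also makes, finish the argument. No
result of~\cite{BBDM21} is assumed.

Both facts have precedents. The first is a temporal version of the
Herbrand-Skolem theorem of~\cite{BBDM23}. We prove it directly, by describing a
position through the sets a player can force, as is usual for game quantifiers
and game logic~\cite{Kol85,Par85}. The second builds on the folklore remark that
a player can recompute her own past moves, and on the extraction of functions
from strategies in~\cite{BBDM21}. Our contribution is to match the two one
quantifier at a time, which makes alternation harmless.

For completeness, we also derive the consequences drawn in~\cite{BBDM21}, whose
April 2021 version is our reference throughout. One of them needs a
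qualification. The \textsc{PTime} bound stated there for model checking a fixed
formula holds for deterministic Kripke structures, whereas for arbitrary ones
we show the problem to be \textsc{ExpTime}-complete.

\section{Alternating Hodges Semantics}
\label{sec:sem}

We recall the definitions of~\cite{BBDM21} for prenex formulae, and then
restate the semantics in terms of substitutions.

\subsection{Behavioral Formulae and Hyperassignments}

All sets of propositions are finite. An \emph{assignment} $\chi \in \Asg(P)$
gives each $p \in P$ a sequence $\chi(p) \colon \mathbb{N} \to \mathbb{B}$ of
truth values. We also view it as an infinite word over $\mathbb{B}^{P}$, and
give $\Asg(P)$ the Cantor topology. A \emph{property} is a set
$\Psi \subseteq \Asg(P)$, with complement $\Psi^{c}$. The property defined by
an LTL formula $\psi$, over the propositions at hand, is $L(\psi)$.

A \emph{functor} over $P$ is a map
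$F \colon \Asg(P) \to (\mathbb{N} \to \mathbb{B})$. It is \emph{behavioral} if
$F(\chi)(t)$ depends only on the values of $\chi$ at times $0, \dots, t$. (In
\cite{BBDM21} this is required for one proposition at a time, which is
equivalent, as the finitely many propositions can be changed one after the
other.) A quantifier $\Q^{\Theta} p$, with $\Q \in \{\exists, \forall\}$,
carries a \emph{specification} $\Theta$ that selects a non-empty class
$\Fnc_{\Theta}(P)$ of functors. The specification $\B$ selects the behavioral
ones and is the only one needed for the main theorem.

Formulae have the form $\wp\psi$, with $\psi$ in LTL and $\wp$ a quantifier
prefix binding the propositions $\ap(\wp)$. Prefix and formula are
\emph{behavioral} if every specification is $\B$. As in~\cite{BBDM21}, the
bound propositions are pairwise distinct and lie outside the domain $P$ on
which the formula is evaluated, while the free ones lie in $P$.

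A \emph{hyperassignment} $\HX$ over $P$ is a non-empty set of non-empty subsets
of $\Asg(P)$. Its \emph{dual} $\overline{\HX}$ is the set of images of the
functions that choose one element from each $X \in \HX$. Its \emph{extension}
with $p \notin P$ is
\[
  \ext_{\Theta}(\HX, p) \triangleq
  \bigl\{\, \{ \chi[p \mapsto F(\chi)] \mid \chi \in X \} \bigm|
  X \in \HX,\ F \in \Fnc_{\Theta}(P) \,\bigr\}.
\]
There are two \emph{flags} $\alpha \in \{\EA, \AEx\}$, and $\overline{\alpha}$
is the one different from $\alpha$. A symbol $\Q$ is \emph{$\alpha$-coherent}
if it is the first symbol of $\alpha$.

\begin{definition}[Alternating Hodges Semantics~\cite{BBDM21}]
\label{def:sem}
Satisfaction is given by three rules.
\begin{enumerate}
\item For $\psi$ in LTL, $\HX \models^{\EA} \psi$ iff some $X \in \HX$ is
  contained in $L(\psi)$, and $\HX \models^{\AEx} \psi$ iff every $X \in \HX$
  meets $L(\psi)$.
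\item If $\Q$ is $\alpha$-coherent,
  $\HX \models^{\alpha} \Q^{\Theta} p.\, \phi$ iff
  $\ext_{\Theta}(\HX, p) \models^{\alpha} \phi$.
\item Otherwise, $\HX \models^{\alpha} \Q^{\Theta} p.\, \phi$ iff
  $\overline{\HX} \models^{\overline{\alpha}} \Q^{\Theta} p.\, \phi$.
\end{enumerate}
A sentence is \emph{satisfiable} if it holds under both flags on
$\{\{\varnothing\}\}$, the only hyperassignment over $\emptyset$.
\end{definition}

The \emph{evolution} $\evl_{\alpha}(\HX, \Q^{\Theta} p)$ is
$\ext_{\Theta}(\HX, p)$ if $\Q$ is $\alpha$-coherent, and the dual of
$\ext_{\Theta}(\overline{\HX}, p)$ otherwise. It is extended to prefixes from
left to right. A \emph{generator} for $\HX$ is a pair
$\langle \widetilde{\wp}, X \rangle$, consisting of a behavioral prefix and a
non-empty Borel property, such that
$\HX = \evl_{\EA}(\{X\}, \widetilde{\wp})$. A hyperassignment that has a
generator is called \emph{Borelian behavioral}.

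\subsection{Quantifiers as Substitutions}

The first rule only asks whether $L(\psi)$ belongs to one of the following
families of \emph{forced} properties:
\[
  \Frc_{\EA}(\HX) \triangleq
    \{ \Psi \mid \exists X \in \HX.\ X \subseteq \Psi \}, \qquad
  \Frc_{\AEx}(\HX) \triangleq
    \{ \Psi \mid \forall X \in \HX.\ X \cap \Psi \neq \emptyset \}.
\]
Each determines the other, since
\begin{equation}
\label{eq:cmp}
  \Psi \in \Frc_{\overline{\alpha}}(\HX) \iff
  \Psi^{c} \notin \Frc_{\alpha}(\HX).
\end{equation}
It is therefore enough to see how a quantifier changes these families. For
$\Psi \subseteq \Asg(P \cup \{p\})$ and a functor $F$ over $P$, define the
\emph{substitution}
\[
  \Psi[F/p] \triangleq
  \{ \chi \in \Asg(P) \mid \chi[p \mapsto F(\chi)] \in \Psi \},
\]
and note that it commutes with complementation. A quantifier turns a family
$\UU$ of properties over $P$ into the following family over $P \cup \{p\}$:
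\begin{equation}
\label{eq:act}
  \UU \cdot \Q^{\Theta} p \triangleq
  \{ \Psi \mid \Q F \in \Fnc_{\Theta}(P).\ \Psi[F/p] \in \UU \}.
\end{equation}
We write $\UU \cdot \wp$ for the result of applying the quantifiers of $\wp$
from left to right. Dualizing both a hyperassignment and its flag leaves the
forced family unchanged, and a coherent extension changes it
by~\eqref{eq:act}. This yields the next lemma, proved in
Appendix~\ref{app:sem}.

\begin{lemma}[Substitution]
\label{lem:sub}
For every hyperassignment $\HX$, flag $\alpha$, and formula $\wp\psi$:
\begin{enumerate}
\item $\HX \models^{\alpha} \wp\psi$ iff
  $L(\psi) \in \Frc_{\alpha}(\HX) \cdot \wp$;
\item $\Frc_{\alpha}(\evl_{\alpha}(\HX, \wp)) = \Frc_{\alpha}(\HX) \cdot \wp$.
\end{enumerate}
\end{lemma}

Let $\overline{\wp}$ be $\wp$ with $\exists$ and $\forall$ exchanged. The first
item, \eqref{eq:cmp}, and De Morgan's laws give
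\begin{equation}
\label{eq:neg}
  \HX \models^{\AEx} \wp\psi \iff
  \HX \not\models^{\EA} \overline{\wp}\,\neg\psi,
\end{equation}
so we may concentrate on the flag $\EA$. Observe also that
unfolding~\eqref{eq:act} quantifies the functors in the \emph{reverse} order of
the prefix.

\begin{example}
Take the sentence
$\exists^{\B} q.\, \forall^{\B} p.\, (p \leftrightarrow \mathtt{X} q)$
of~\cite{BBDM21}. By Lemma~\ref{lem:sub}, it says that for every behavioral
functor $F$ there is a sequence $q$ with $F(q)(0) = q(1)$. This is true: Eloise
fixes $q(0)$, computes the reply $F(q)(0)$, and copies it into $q(1)$. She never
observes $p$, but knowing $F$ lets her simulate it. The proof in the next
section is this simulation in general.
\end{example}

\section{Quantification Games}
\label{sec:gam}

\subsection{One Game for Sentences and Formulae}

The players build an assignment instant by instant. Abelard also provides the
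propositions that are not quantified, and he loses if their values fall outside
a prescribed set $X$.

\begin{construction}[Quantification Game~\cite{BBDM21}]
Let $X \subseteq \Asg(P)$ be non-empty, $\wp$ a behavioral prefix, and
$\Psi \subseteq \Asg(P \cup \ap(\wp))$. The game $\GG(X, \wp, \Psi)$ has rounds
$t = 0, 1, \dots$, and all moves are visible to both players.
\begin{itemize}
\item In round $t$, Abelard first picks the values at time $t$ of the
  propositions in $P$.
\item Then each proposition of $\wp$, in order, gets its value at time $t$ from
  its \emph{owner}, who is Eloise if it is existential and Abelard if it is
  universal.
\item A play is thus an assignment $\chi$. It is won by Eloise if
  $\chi{\upharpoonright}P \notin X$ or $\chi \in \Psi$, and by Abelard
  otherwise.
\end{itemize}
\end{construction}

A \emph{strategy} maps each history at which its player is to move to a move. A
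player \emph{wins} the game if some strategy of that player is consistent only
with plays that the player wins.

The following statement comprises the theorems \emph{Game-Theoretic Semantics I}
and \emph{II} of~\cite{BBDM21}. The games used there differ from ours only by a
forced move that closes each round.

\begin{theorem}[Game-Theoretic Semantics]
\label{thm:main}
Let $\wp\psi$ be a behavioral formula and $\langle \widetilde{\wp}, X \rangle$
any generator for $\HX$. Then $\GG(X, \widetilde{\wp}\wp, L(\psi))$ is won by
Eloise if $\HX \models^{\EA} \wp\psi$, and by Abelard otherwise. In particular,
a behavioral sentence $\wp\psi$ is satisfiable (resp., unsatisfiable) iff Eloise
(resp., Abelard) wins $\GG(\{\varnothing\}, \wp, L(\psi))$.
\end{theorem}

The proof needs one fact about games, which mirrors~\eqref{eq:act}. Suppose
that the last move of every round is handed over to a functor. If the move was
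the loser's, this only restricts the loser, whatever the functor is. If it was
the winner's, nothing is lost by taking the functor that follows the winning
strategy. The details are in Appendix~\ref{app:gam}.

\begin{lemma}[Move Elimination]
\label{lem:elm}
A player who wins $\GG(X, \wp\,\Q^{\B} p, \Psi)$ also wins
$\GG(X, \wp, \Psi[F/p])$, for some behavioral functor $F$ if that player owns
$p$, and for every behavioral functor $F$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\UU \triangleq \Frc_{\EA}(\{X\})$, the family of supersets of $X$. We show
by induction that, for every behavioral prefix $\varrho$ and every property
$\Psi$, Borel or not,
\begin{equation}
\label{eq:inv}
  \text{Eloise wins } \GG(X, \varrho, \Psi)
    \Rightarrow \Psi \in \UU \cdot \varrho, \qquad
  \text{Abelard wins } \GG(X, \varrho, \Psi)
    \Rightarrow \Psi \notin \UU \cdot \varrho.
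\end{equation}
If $\varrho$ is empty, Abelard makes all the moves. So Eloise wins iff
$X \subseteq \Psi$, and Abelard wins iff $X \not\subseteq \Psi$.

Consider now $\varrho\,\Q^{\B} p$. If Eloise wins, Lemma~\ref{lem:elm} and the
inductive hypothesis give $\Psi[F/p] \in \UU \cdot \varrho$, for some behavioral
$F$ when $\Q = \exists$ and for all of them when $\Q = \forall$.
By~\eqref{eq:act}, this says that $\Psi \in \UU \cdot \varrho\,\Q^{\B} p$. If
Abelard wins, they give $\Psi[F/p] \notin \UU \cdot \varrho$, for all behavioral
$F$ when $\Q = \exists$ and for some when $\Q = \forall$. This says that
$\Psi \notin \UU \cdot \varrho\,\Q^{\B} p$, and~\eqref{eq:inv} is proved.

By the two items of Lemma~\ref{lem:sub}, $\HX \models^{\EA} \wp\psi$ iff
$L(\psi) \in \UU \cdot \widetilde{\wp}\wp$. Since $X$ and the $\omega$-regular
set $L(\psi)$ are Borel, so is the winning condition of
$\GG(X, \widetilde{\wp}\wp, L(\psi))$. By Martin's theorem~\cite{Mar75}, every
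such game of perfect information is won by one of the players,
and~\eqref{eq:inv} tells us which. For a sentence, take $X = \{\varnothing\}$
and $\widetilde{\wp}$ empty. The flag is then irrelevant, because
$\{\{\varnothing\}\}$ forces the same properties under both.
\end{proof}

\subsection{Canonical Forms as a By-Product}

The canonical forms are not used in this article, but they come out of the same
induction, since moves can be eliminated in any order. The specification
$\B \cup \langle \mathsf{S} : H \rangle$ selects the behavioral functors whose
value at time $t$ does not depend on the values at time $t$ of the propositions
in $H$. A \emph{reordering} of a behavioral prefix $\wp$ is obtained by
permuting its quantifiers and giving each $p$ the specification
$\B \cup \langle \mathsf{S} : H_p \rangle$, where $H_p$ contains the
propositions that follow $p$ in $\wp$. Members of $H_p$ that do not precede $p$
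in the new order are not arguments of its functor, and we disregard them. The
two canonical forms of~\cite{BBDM21} are the reorderings that move all
existential, or all universal, quantifiers to the front, keeping the order
within each kind.

\begin{corollary}[Reordering]
\label{cor:ord}
If $\wp'$ is a reordering of a behavioral prefix $\wp$ and $\HX$ is Borelian
behavioral, then $\HX \models^{\alpha} \wp\psi$ iff
$\HX \models^{\alpha} \wp'\psi$, for both flags $\alpha$.
\end{corollary}

\section{Decision Problems \& Expressiveness}
\label{sec:dec}

From here on we follow the automata-theoretic route of~\cite{BBDM21}, except
for the treatment of nondeterministic Kripke structures. All proofs are in
Appendix~\ref{app:dec}.

\subsection{Decision Procedures}

A \emph{Kripke structure} $\KK$ over $P$ is a finite graph without sinks, with a
non-empty set of initial states and a label in $\mathbb{B}^{P}$ on each state.
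It is \emph{deterministic} if no two initial states, and no two successors of a
state, share a label. Its set of traces $X_{\KK} \subseteq \Asg(P)$ is closed,
by K\"onig's lemma, so $\{X_{\KK}\}$ is Borelian behavioral. \emph{Universal
model checking} asks whether $\{X_{\KK}\} \models^{\EA} \varphi$. The
\emph{existential} version uses the other flag and, by~\eqref{eq:neg}, has the
same complexity.

By Theorem~\ref{thm:main}, both satisfiability and model checking ask for the
winner of a game with an LTL objective. A product with a deterministic parity
automaton turns it into a finite parity game.

\begin{theorem}[Satisfiability and Model Checking]
\label{thm:dec}
Satisfiability of behavioral GFG-QPTL sentences is \textsc{2ExpTime}-complete.
So is model checking of behavioral formulae, already for a fixed structure.
\end{theorem}

For a fixed formula, a \textsc{PTime} bound is derived in~\cite{BBDM21} from an
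automaton of size linear in $|\KK|$ for the complement of $X_{\KK}$. Such an
automaton is available when $\KK$ is deterministic. In general, a functor sees
the labels but not the states, so Eloise has imperfect information about $\KK$.
As $\textsc{PTime} \neq \textsc{ExpTime}$, the next result shows that some
restriction on $\KK$ is necessary.

\begin{theorem}[Model Complexity]
\label{thm:mod}
The model complexity of behavioral GFG-QPTL is \textsc{PTime}-complete on
deterministic Kripke structures and \textsc{ExpTime}-complete on arbitrary ones.
\end{theorem}

\subsection{Expressive Power}

As in~\cite{BBDM21}, a behavioral formula $\varphi$ \emph{defines} the language
$\{ \chi \mid \{\{\chi\}\} \models^{\EA} \varphi \}$. A QPTL formula, whose
quantifiers range over arbitrary sequences, defines the set of its ordinary
models. When $X = \{\chi\}$, the quantification game is the acceptance game of
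an alternating automaton on the word $\chi$. This gives both a translation into
QPTL and an elementary bound on the size of automata for behavioral formulae.

\begin{theorem}[Expressiveness and Succinctness]
\label{thm:exp}
Behavioral GFG-QPTL and QPTL define the same languages, namely the
$\omega$-regular ones. No elementary function bounds the increase in size needed
to pass from a QPTL formula to an equivalent behavioral one.
\end{theorem}

\section{Discussion}

We have obtained the game-theoretic reading of behavioral quantifiers from a
single operation, the substitution of a functor for a proposition. The reversal
of the prefix in~\eqref{eq:act} explains why the theorem holds. A functor cannot
read the propositions quantified after it, but it is chosen with knowledge of
their functors, and so it can recompute their past.

The induction~\eqref{eq:inv} uses neither the syntax of the objective nor the
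fact that moves are Boolean, and topology enters only to guarantee a winner. It
would be interesting to see how far it carries over to logics with several
objectives under one prefix, such as those of~\cite{GBM18,BBMP24}.

\appendix

\subsection{Proofs for Section~\ref{sec:sem}}
\label{app:sem}

\begin{proof}[Proof of Lemma~\ref{lem:sub} (Substitution)]
We first check that
\[
  \Frc_{\alpha}(\overline{\HX}) = \Frc_{\overline{\alpha}}(\HX)
  \qquad\text{and}\qquad
  \Frc_{\alpha}(\ext_{\Theta}(\HX, p)) =
  \Frc_{\alpha}(\HX) \cdot \Q^{\Theta} p
  \quad\text{for $\alpha$-coherent $\Q$}.
\]
Let $\alpha = \EA$. The first identity says that some choice function for $\HX$
has its image in $\Psi$ iff every $X \in \HX$ meets $\Psi$. This holds by the
axiom of choice, which is also assumed in~\cite{BBDM21}. The second holds
because $\{ \chi[p \mapsto F(\chi)] \mid \chi \in X \} \subseteq \Psi$ iff
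$X \subseteq \Psi[F/p]$. For $\alpha = \AEx$, apply these two cases to
$\Psi^{c}$, negate, and use~\eqref{eq:cmp}.

Definition~\ref{def:sem} processes a quantifier $\Q^{\Theta} p$ by one coherent
extension, possibly after dualizing both the hyperassignment and the flag. The
evolution does the same, and then dualizes back if it has dualized. By the two
identities, either procedure takes the forced family $\UU$ to
$\UU \cdot \Q^{\Theta} p$. At the end of the prefix the family is therefore
$\Frc_{\alpha}(\HX) \cdot \wp$. This is the second item. The first follows,
since the rule for LTL tests whether $L(\psi)$ is forced.
\end{proof}

\subsection{Proofs for Section~\ref{sec:gam}}
\label{app:gam}

\begin{proof}[Proof of Lemma~\ref{lem:elm} (Move Elimination)]
As $p$ is played last in each round, a behavioral functor over
$P \cup \ap(\wp)$ is precisely a rule that computes each move for $p$ from the
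earlier moves for the other propositions.

Let $\sigma$ be a winning strategy of the player in the game with $p$. If the
opponent owns $p$, let $F$ be any such rule. If the player owns $p$, define
$F(\chi)(t)$, by recursion on $t$, as the move of $\sigma$ for $p$ in round $t$
after the history in which the other propositions follow $\chi$ and $p$ has
taken the values $F(\chi)(0), \dots, F(\chi)(t-1)$. By induction on $t$, this
depends only on the part of $\chi$ played before that move, so $F$ is again such
a rule.

In the game without $p$, the player inserts into the current history the moves
for $p$ given by $F$, and then moves as $\sigma$ does. This is a strategy,
because each inserted move is computed from moves that precede it. Let $\chi$ be
a play consistent with it. Then $\chi' \triangleq \chi[p \mapsto F(\chi)]$ is
consistent with $\sigma$. Indeed, the player's moves for the other propositions
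follow $\sigma$ by construction, and the moves for $p$ either belong to the
opponent or follow $\sigma$ by the definition of $F$. Hence the player wins
$\chi'$. Finally, $\chi$ and $\chi'$ agree on $P$, and $\chi \in \Psi[F/p]$ iff
$\chi' \in \Psi$. So the player wins $\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ord} (Reordering)]
The position of $p$ in the round matters only in the first sentence of the
previous proof. For an arbitrary $p$ of the prefix, the rules described there
are the functors with specification
$\B \cup \langle \mathsf{S} : H_p \rangle$. Hence Lemma~\ref{lem:elm} allows
any $p$ to be deleted, with $F$ ranging over this class.

It follows that~\eqref{eq:inv} holds with $\UU \cdot \varrho'$ in place of
$\UU \cdot \varrho$, for every reordering $\varrho'$ of $\varrho$. In the
inductive step, delete from both prefixes the proposition that is last in
$\varrho'$; what remains of $\varrho'$ is a reordering of what remains of
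$\varrho$. Now $\widetilde{\wp}\wp'$ is a reordering of $\widetilde{\wp}\wp$. By
Lemma~\ref{lem:sub} and determinacy, both $\HX \models^{\EA} \wp'\psi$ and
$\HX \models^{\EA} \wp\psi$ therefore say that Eloise wins
$\GG(X, \widetilde{\wp}\wp, L(\psi))$. The other flag follows
from~\eqref{eq:neg}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:dec}}
\label{app:dec}

We rely on the following classic results.
\begin{itemize}
\item[(a)] From an LTL formula $\psi$ one can build, in doubly exponential time,
  an equivalent deterministic parity automaton $\mathcal{D}_{\psi}$ with
  $2^{2^{O(|\psi|)}}$ states and $2^{O(|\psi|)}$
  priorities~\cite{VW86,Pit06}. We call its transition function $\delta$ and let
  it ignore the propositions not in $\psi$.
\item[(b)] A parity game with $n$ positions and $k$ priorities is solvable in
  time $n^{O(k)}$~\cite{Zie98}.
\item[(c)] LTL realizability is \textsc{2ExpTime}-hard~\cite{PR89,Ros92}.
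\item[(d)] A \emph{reachability game} has finitely many states, each with an
  observation, an initial state $\ell_0$, a finite set $\Sigma$ of actions, and
  a transition relation $\Delta$ offering a successor for every state and
  action. Repeatedly, Eloise picks an action, knowing only the observations and
  actions so far, and Abelard picks a successor. Deciding whether she can force
  a visit to a given set of observations is
  \textsc{ExpTime}-hard~\cite{Rei84},~\cite[Sec.~5]{CDHR07}. It is
  \textsc{PTime}-hard when distinct states have distinct
  observations~\cite{Imm81}.
\item[(e)] An alternating parity word automaton has an equivalent
  nondeterministic B\"uchi automaton with exponentially many
  states~\cite{MS95}.
\item[(f)] QPTL defines exactly the $\omega$-regular languages, and its
  satisfiability problem is not elementary. B\"uchi automata can be complemented
  and tested for equivalence in exponential time~\cite{Sis83,SVW87}.
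\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:dec} (Satisfiability and Model Checking)]
Satisfiability is model checking on the one-state structure over $\emptyset$. It
thus suffices to prove the lower bound for the former and the upper bound for
the latter. The game of the sentence
$\forall^{\B} \vec{p}.\, \exists^{\B} \vec{q}.\, \psi$ is the realizability game
of $\psi$, with inputs $\vec{p}$ and outputs $\vec{q}$. The lower bound follows
from Theorem~\ref{thm:main} and~(c).

For the upper bound, let $\varphi = \wp\psi$. By Theorem~\ref{thm:main}, we have
to solve $\GG(X_{\KK}, \wp, L(\psi))$. Abelard loses as soon as his values for
$P$ cease to form a prefix of a trace, so we may forbid such moves. Since
$X_{\KK}$ is closed, Eloise then wins a play iff it satisfies $\psi$.

This is a parity game on triples $(S, d, \xi)$. Here $S$ is the set of states
of $\KK$ reachable by the labels played so far, all of which carry the current
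label $\lambda(S)$; $d$ is a state of $\mathcal{D}_{\psi}$, which gives the
priority; and $\xi$ is a valuation of an initial segment of $\wp$. Abelard
starts by choosing the label of an initial state, which determines $S$, with $d$
initial and $\xi$ empty. While $\xi$ is partial, the owner of the next
proposition extends it. When $\xi$ is total, Abelard picks the label of a
successor of a state in $S$. The play moves to
$(S', \delta(d, \lambda(S) \cup \xi), \varnothing)$, where $S'$ contains all
such successors with that label.

By~(a), there are at most $2^{|\KK|} \cdot 2^{2^{O(|\varphi|)}}$ positions and
$2^{O(|\varphi|)}$ priorities. By~(b), the game is solved in time
$2^{|\KK| \cdot 2^{O(|\varphi|)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod} (Model Complexity)]
For a fixed formula, the procedure above takes exponential time. If $\KK$ is
deterministic, every reachable $S$ is a singleton and the time is polynomial.

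For the lower bounds, take a game as in~(d). By duplicating actions, which at
most doubles their number, assume that $\Sigma = \mathbb{B}^{m}$ with
$m \geq 1$. The structure $\KK$ spells the actions out bit by bit. Its states
are the triples $(\ell, u, b)$, with $\ell$ a state of the game,
$u \in \mathbb{B}^{<m}$, and $b \in \mathbb{B}$, and it starts in
$(\ell_0, \varepsilon, \bot)$. For each $c \in \mathbb{B}$, it has the edges
\[
  (\ell, u, b) \to (\ell, uc, c) \ \text{ if } |uc| < m, \qquad
  (\ell, u, b) \to (\ell', \varepsilon, c) \ \text{ if } |uc| = m
  \text{ and } (\ell, uc, \ell') \in \Delta.
\]
The label of $(\ell, u, b)$ gives a proposition $a$ the value $b$, makes $g$
true iff the observation of $\ell$ is a target, and names that observation by
further propositions. Paths of $\KK$ correspond to plays. Counting from $0$, the
$i$-th observation is shown at times $im, \dots, im + m - 1$, and the $i$-th
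action is spelled by $a$ at times $im + 1, \dots, im + m$.

Consider the fixed formula
\[
  \exists^{\B} q.\,
  \bigl( \mathtt{G}(q \leftrightarrow \mathtt{X} a) \to \mathtt{F} g \bigr).
\]
Say that a trace $\chi$ \emph{obeys} $F$ if $\chi(a)(t+1) = F(\chi)(t)$ for all
$t$. The formula holds on $\KK$ iff there is a behavioral $F$ such that all
traces obeying it reach $g$. Given a strategy of Eloise, let $F$ output her
$i$-th action at times $im, \dots, im + m - 1$, and $\bot$ once its input is no
longer a prefix of a trace. This is behavioral, as all she knows when choosing
that action has appeared by time $im$. Conversely, given $F$, Eloise computes
her $i$-th action from the trace up to time $im$. She queries $F$ $m$ times,
appending each answer as the next value of $a$ and keeping the observation
unchanged. In both cases, the traces that obey $F$ are exactly those of the
plays consistent with the strategy. So the formula holds iff Eloise wins.

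The reduction takes logarithmic space, and $\KK$ is deterministic when distinct
states of the game have distinct observations. Both lower bounds follow
from~(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp} (Expressiveness and Succinctness)]
Let $\wp = \Q_1^{\B} p_1 \cdots \Q_n^{\B} p_n$. Keep the states and priorities
of $\mathcal{D}_{\psi}$, and replace its transitions by
\[
  \delta'(d, v) \triangleq \Q_1 b_1 \in \mathbb{B} \cdots
  \Q_n b_n \in \mathbb{B}.\
  \delta(d, v[p_1 \mapsto b_1, \dots, p_n \mapsto b_n]),
  \qquad v \in \mathbb{B}^{P},
\]
reading $\exists$ as disjunction and $\forall$ as conjunction. In
$\GG(\{\chi\}, \wp, L(\psi))$, Abelard has to follow $\chi$ on $P$, and what is
left is the acceptance game of this alternating automaton on $\chi$. By
Theorem~\ref{thm:main}, (a), and~(e), the language of $\wp\psi$ is recognized by
a B\"uchi automaton of at most triply exponential size.

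Conversely, take a deterministic parity automaton for an $\omega$-regular
language. Let $\psi$ state that fresh propositions $\vec{s}$ encode its run and
that this run is accepting. The run is computed by behavioral functors, so
$\exists^{\B} \vec{s}.\, \psi$ defines the language. Together with~(f), this
proves the first claim.

Suppose that every QPTL formula had an equivalent behavioral formula of
elementary size. By the first paragraph, it would also have a B\"uchi automaton
of elementary size. We could then translate a QPTL formula bottom-up, starting
from its LTL subformulae and using union, complementation, and projection. After
each step, replace the automaton by a smallest equivalent one, found by
exhaustive search. The inputs of all steps are then bounded by one elementary
function of the size of the formula, and there are linearly many steps. A final
emptiness test would decide QPTL satisfiability in elementary time,
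contradicting~(f).
\end{proof}

\end{document}
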